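# A short proof of fine boundary regularity for the fractional (p,q)-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ solve $(-\Delta)^s_pu+(-\Delta)^s_qu=f$ in a bounded $C^{1,1}$ domain, with zero exterior data and $2\le p\le q$. We give a short, self-contained proof that $u/d^s$ is Hölder continuous up to the boundary, where $d$ is the distance to the complement. The proof uses one comparison lemma and one estimate for explicit barriers, and it assumes no regularity theory. It covers every $f\in L^\infty$ and every $s\in(0,1)$. This removes the hypothesis "$f\ge0$ or $s<1/q$" from the theorem of Dhanya, Jana, Kumar and Tiwari.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded domain with $C^{1,1}$ boundary, and let $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. Fix $0<s<1$ and $2\le p\le q<\infty$. We study
$$(-\Delta)^s_pu+(-\Delta)^s_qu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{1}$$
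Let $\mathcal W_0$ be the space of functions in $W^{s,p}(\mathbb R^N)\cap W^{s,q}(\mathbb R^N)$ that vanish outside $\Omega$. Put $g(t)=|t|^{p-2}t+|t|^{q-2}t$ and
$$D_sw(x,y)=\frac{w(x)-w(y)}{|x-y|^s},\qquad \mathcal E(w,\phi)=\iint g(D_sw)\,\frac{\phi(x)-\phi(y)}{|x-y|^{N+s}}\,dx\,dy .$$
A weak solution of (1) is a function $u\in\mathcal W_0$ with $\mathcal E(u,\phi)=\int_\Omega f\phi$ for all $\phi\in\mathcal W_0$.

**Theorem 1.** *There are $\alpha=\alpha(N,s,p,q)\in(0,s)$ and $C_\Omega=C(N,s,p,q,\Omega)$ with the following property. If $f\in L^\infty(\Omega)$ and $u$ is the weak solution of (1), then $u/d^s$ has a representative in $C^\alpha(\overline\Omega)$, and*
$$\|u/d^s\|_{C^\alpha(\overline\Omega)}\le C_\Omega\min\big\{\|f\|_\infty^{1/(p-1)},\ \|f\|_\infty^{1/(q-1)}\big\}.$$

### Previous results

Hölder continuity of $u/d^s$ was proved by Ros-Oton and Serra [RS] for the fractional Laplacian. For the fractional $p$-Laplacian it is due to Iannizzotto, Mosconi and Squassina [IMS2] when $p\ge2$, and to Iannizzotto and Mosconi [IM1] when $1<p<2$. The recent works on unbounded data [IM2] and on boundary Harnack inequalities [N] concern the fractional $p$-Laplacian, and use the estimates of [IMS2] as an input.

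For (1), the best result I know is that of Dhanya, Jana, Kumar and Tiwari [DJKT, Theorem 1.1]. They prove that $u/d^s\in C^\alpha(\overline\Omega)$, with a bound depending on $N,s,p,q,\Omega,\|f\|_\infty$, provided that $f\ge0$ or $s<1/q$.

Their proof follows [IMS2]. It establishes separate weak Harnack inequalities for subsolutions and supersolutions, each split into two regimes. The barriers come from diffeomorphisms, torsion functions, and a double obstacle problem controlled by the Lewy–Stampacchia inequality. A superposition principle and tail estimates then localize these inequalities. Since the operator is not homogeneous, [DJKT] also needs uniform interior estimates and compactness arguments for families of torsion problems. It further relies on earlier Hölder estimates and a Hopf lemma, such as those of [GKS].

### What is new

The proof below needs none of these tools. Two observations replace them.

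1. **One explicit barrier suffices.** Lemma 4 estimates the operator on $a(x)d(x)^s$ for any $C^2$ coefficient $a$, which may vanish or change sign. The introduction of [IMS2] names the lack of explicit sign-changing barriers as the reason for the obstacle problem. We obtain the estimate by matching $a\,d^s$ to first order, on each line through $x$, with an exact one-dimensional solution whose amplitude depends on the line.

2. **The iteration keeps global bounds.** We trap $u/d^s$ between two smooth functions on all of $\Omega$. At each scale we move one of them by a small bump. The solution is never truncated, so no tails of $u$ have to be estimated.

The same lemmas give the bound $|u|\le Cd^s$ and the interior estimate. Homogeneity is not needed, and the sign of $f$ plays no role. Theorem 1 contains both cases of the theorem of [DJKT], and for $p=q$ it is the main theorem of [IMS2]. To my knowledge, the case of sign-changing $f$ with $p<q$ and $s\ge1/q$ is new.

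Several ideas are borrowed. Trapping $u$ between multiples of $d^s$ is Krylov's method as adapted in [RS], and the final patching step also follows [RS]. Gaining from a distant set where $u$ exceeds the barrier goes back to [S, IMS1, IMS2]. Lemma 2 is a quantitative form of the comparison argument of [LL]. Lemma 3 is known for powers [IMS1] and for a class of Orlicz nonlinearities [FSV], and we reprove it. Apart from basic analysis, the only fact we quote is the regularity of the distance function.

## 2. Notation

**Normalization.** If $f=0$ then $u=0$. Otherwise let $\mu$ be the minimum in Theorem 1, so that $g(\mu)\ge\|f\|_\infty$. Replace $u$, $f$ and $g(t)$ by $u/\mu$, $f/g(\mu)$ and $g(\mu t)/g(\mu)$. From now on,
$$|f|\le1,\qquad g(t)=t\,G(|t|),\qquad G(t)=\kappa t^{p-2}+(1-\kappa)t^{q-2},\quad 0<\kappa<1 .$$
Positive constants $c,C$ depend only on $N,s,p,q$. Constants $c_\Omega,C_\Omega$ may also depend on $\Omega$. None depends on $\kappa$. Inequalities and oscillations involving $u$ are understood almost everywhere.

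The function $G$ is nondecreasing, $G(1)=1$, and $G(\sigma t)\le\sigma^{q-2}G(t)$ for $\sigma\ge1$. The usual inequalities for powers give
$$c\,(A-B)\,G(|A|+|B|)\le g(A)-g(B)\le C\,(A-B)\,G(|A|+|B|)\qquad(A\ge B). \tag{2}$$
We also use
$$|A_+^s-B_+^s|\le|A-B|^s,\qquad |A_+^s-B_+^s|\le|A-B|\,|B|^{s-1},\qquad |(1+\tau)_+^s-1-s\tau|\le C|\tau|^{1+s}. \tag{3}$$
In the second inequality $B\neq0$, and by homogeneity it suffices to check $B=\pm1$. The third follows from Taylor's formula if $|\tau|\le\frac12$, and from the first otherwise.

**Geometry.** Let $n$ be the inner unit normal. Since $\partial\Omega$ is $C^{1,1}$, there is $\rho\in(0,1)$ with two properties (see [DZ, Chapter 7]). The signed distance, positive in $\Omega$, is $C^{1,1}$ within distance $6\rho$ of $\partial\Omega$. Also $d(x_0+tn(x_0))=t$ for $x_0\in\partial\Omega$ and $0\le t\le6\rho$.

Choose a smooth odd function $\chi$ with $0\le\chi'\le1$, equal to $t$ on $[0,4\rho]$ and constant on $[5\rho,\infty)$. Let $\delta$ be $\chi$ composed with the signed distance. Then $\delta\in C^{1,1}(\mathbb R^N)$ is $1$-Lipschitz. Put
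$$\psi=\delta_+^s .$$
Thus $|\psi(x)-\psi(y)|\le|x-y|^s$, and $\psi=d^s$ where $d\le4\rho$. The quotient $\psi/d^s$ is Lipschitz and bounded away from zero in $\Omega$. It therefore suffices to bound a Hölder norm of
$$v=u/\psi .$$
For $x_0\in\partial\Omega$ and $0<r\le\rho$, let $B^*=B_r(x_0+3rn(x_0))$. This ball lies in $B_{4r}(x_0)\setminus B_r(x_0)$. For $x\in B_r(x_0)$ and $y\in B^*$,
$$r\le|x-y|\le5r,\qquad \psi(x)\le r^s,\qquad \psi(y)\ge(2r)^s. \tag{4}$$

## 3. Comparison

Call $w$ a *barrier* if it is $s$-Hölder on $\mathbb R^N$, constant outside $\Omega$, and locally $C^{1,1}$ in $\Omega$ with $|\nabla^2w|\le C_wd^{s-2}$. Constants $C_w$ may depend on $w$ and are used only to justify convergence. If $a\in C^2(\mathbb R^N)$, then $a\psi$ is a barrier. So is $a$ itself, if it is constant outside $\Omega$.

For a barrier $w$ and $x\in\Omega$, define
$$Lw(x)=\int_{\mathbb R^N}\big[g(D_sw(x,x+z))+g(D_sw(x,x-z))\big]\frac{dz}{|z|^{N+s}}. \tag{5}$$
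Here $D_sw$ is bounded, and $g$ is odd and locally Lipschitz. Using Taylor's formula for $|z|\le d(x)/2$, the bracket is bounded in absolute value by $C_w\min\{1,(|z|/d(x))^{2-s}\}$. So (5) converges absolutely. Moreover $|Lw|$ and $|L_\eta w|$ are at most $C_wd^{-s}\in L^1(\Omega)$, where $L_\eta w$ denotes the integral over $|z|>\eta$.

We measure how far $u$ rises above $w$ by
$$\Gamma_w(x)=\int_{\mathbb R^N}\frac{(u-w)_+(y)}{|x-y|^{N+2s}}\;G\!\left(\frac{|w(x)-w(y)|+(u-w)_+(y)}{|x-y|^s}\right)dy .$$

**Lemma 2.** *There is $c_0=c_0(p,q)>0$ such that the following holds. Let $w$ be a barrier with $w\le0$ outside $\Omega$. If $Lw+1<c_0\Gamma_w$ almost everywhere in $E=\{w>u\}$, then $w\le u$.*

*Proof.* For bounded $\phi$ vanishing outside $\Omega$, Fubini's theorem gives
$$\iint_{|x-y|>\eta}g(D_sw)\,\frac{\phi(x)-\phi(y)}{|x-y|^{N+s}}\,dx\,dy=\int_\Omega\phi\,L_\eta w .$$
First let $\phi$ be $w$ minus its exterior value. Then $|\phi|\le C_wd^s$, so the right side stays bounded as $\eta\to0$. Hence $w$ has finite $W^{s,p}$ and $W^{s,q}$ seminorms. Hölder's inequality and dominated convergence now give $\mathcal E(w,\phi)=\int_\Omega\phi\,Lw$ for every bounded $\phi\in\mathcal W_0$.

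Take $\phi=\min\{(w-u)_+,1\}\in\mathcal W_0$. Then
$$\int_E(Lw+1)\phi\ \ge\ \int_E(Lw-f)\phi=\iint\big[g(D_sw)-g(D_su)\big]\frac{\phi(x)-\phi(y)}{|x-y|^{N+s}}\,dx\,dy .$$
The last integrand is nonnegative, because $g$ is increasing and $\phi$ is a nondecreasing function of $w-u$. Keep only the pairs with $x\in E$ and $y\notin E$. For these, $\phi(y)=0$, and $A=D_sw$, $B=D_su$ satisfy
$$A-B\ge\frac{(u-w)_+(y)}{|x-y|^s},\qquad 2(|A|+|B|)\ge|A|+(A-B).$$
By (2), $\int_E(Lw+1)\phi\ge c_0\int_E\Gamma_w\phi$. The left side is finite and $\phi>0$ on $E$. So the hypothesis forces $|E|=0$. ∎

## 4. The barrier estimate

**Lemma 3.** *Let $F:\mathbb R\to\mathbb R$ be odd and Lipschitz. Let $d>0$, $\nu\ne0$ and $P(t)=(d+\nu t)_+^s-d^s$. Then for every $A\in\mathbb R$,*
$$\mathrm{p.v.}\int_{\mathbb R}F\Big(\frac{A\,P(t)}{|t|^s}\Big)\frac{dt}{|t|^{1+s}}=0 .$$

*Proof.* Rescaling $t$ and absorbing a constant into $F$, we may assume $d=\nu=A=1$. Let $H(t)=P(t)/|t|^s$. On $(0,\infty)$, $H$ increases from $0$ to $1$, and
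$$H'(t)=s\,t^{-1-s}\big(1-(1+t)^{s-1}\big).$$
The map $t\mapsto t^*=-t/(1+t)$ sends $(0,\infty)$ onto $(-1,0)$. It satisfies
$$H(t^*)=-H(t),\qquad \frac{|dt^*|}{|t^*|^{1+s}}=(1+t)^{s-1}\frac{dt}{t^{1+s}} .$$
The integrand is $O(|t|^{-2s})$ near $0$. So we may excise $(\eta^*,\eta)$ in place of $(-\eta,\eta)$, with an error $O(\eta^{2-2s})$. The principal value over $(-1,\infty)$ is therefore
$$\frac1s\int_0^\infty F(H(t))H'(t)\,dt=\frac1s\int_0^1F .$$
On $(-\infty,-1)$ we have $H(t)=-|t|^{-s}$, and this interval contributes $-\frac1s\int_0^1F$. ∎

Fix $\gamma=s/q$. For $a\in C^2(\mathbb R^N)$ and $r>0$, define the seminorm
$$|a|_r=r^\gamma[a]_{C^\gamma(\mathbb R^N)}+r\|\nabla a\|_\infty+r^2\|\nabla^2a\|_\infty .$$

**Lemma 4.** *Let $0<r\le\rho$ and $|a|_r\le\varepsilon$.*

*(i) If $x\in\Omega$, $d(x)\le r$, and $\lambda>0$ satisfies $\lambda\ge\max\{|a(x)|,\varepsilon\}$, then*
$$|L(a\psi)(x)|\le G(\lambda)\,\big(C\varepsilon r^{-s}+C_\Omega\lambda\big).$$

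*(ii) If $a$ is constant outside $\Omega$, then $|La|\le C\,G(\varepsilon r^{-s})\,\varepsilon r^{-2s}$ in $\Omega$.*

*Proof.* Write $y=x+z$ and $\sigma=|z|/r$. Then $|a(x)-a(y)|\le\varepsilon\min\{\sigma,\sigma^\gamma\}$.

(ii) We have $|D_sa|\le\varepsilon r^{-s}$. By (2), the bracket in (5) is bounded in absolute value by $CG(\varepsilon r^{-s})\,\varepsilon\min\{\sigma^2,\sigma^\gamma\}\,|z|^{-s}$. Integrating gives the claim.

(i) Let $w=a\psi$.

*Reduction to a Lipschitz nonlinearity.* Since $\psi(y)\le r^s+|z|^s$,
$$|D_sw(x,y)|\le\lambda+\varepsilon\min\{\sigma,\sigma^\gamma\}(1+\sigma^{-s})\le\lambda+2\varepsilon\max\{1,\sigma^\gamma\}.$$
Let $F$ equal $g$ on $[-3\lambda,3\lambda]$, extended continuously by constants. It is odd, and $\operatorname{Lip}F\le CG(\lambda)$. For $\sigma\le1$ we have $g(D_sw)=F(D_sw)$. For $\sigma>1$, (2) gives
$$|g(D_sw)-F(D_sw)|\le C\varepsilon\sigma^\gamma G(6\lambda\sigma^\gamma)\le CG(\lambda)\,\varepsilon\,\sigma^{\gamma(q-1)} .$$
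Since $\gamma(q-1)<s$, replacing $g$ by $F$ changes (5) by at most $CG(\lambda)\varepsilon r^{-s}$. In polar coordinates, the new integral is $-\int_{S^{N-1}}I(e)\,de$, where
$$I(e)=\mathrm{p.v.}\int_{\mathbb R}F\Big(\frac{w(x+te)-w(x)}{|t|^s}\Big)\frac{dt}{|t|^{1+s}} .$$
Put $\nu=\nabla\delta(x)\cdot e$. Since $|\nabla\delta(x)|=1$, we have $|\nu|\le1$ and $\int_{S^{N-1}}|\nu|^{s-1}de\le C$. So it suffices to prove, for $\nu\ne0$, that
$$|I(e)|\le\operatorname{Lip}F\cdot|\nu|^{s-1}\big(C\varepsilon r^{-s}+C_\Omega\lambda\big). \tag{6}$$

*Matching on a line.* Write $d=d(x)$, and let $a(t),\psi(t),w(t)$ denote values at $x+te$. Take $P$ as in Lemma 3, and set
$$b=\frac{d\,a'(0)}{s\nu}.$$
This choice gives $(a(0)+b)P'(0)=w'(0)$. We have
$$w(t)-w(0)-(a(0)+b)P(t)=X-Y+a(0)Z,$$
where
$$X=(a(t)-a(0))\psi(t),\qquad Y=bP(t),\qquad Z=\psi(t)-(d+\nu t)_+^s .$$
Subtracting the identity of Lemma 3, with $A=a(0)+b$, gives
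$$|I(e)|\le\operatorname{Lip}F\int_{\mathbb R}\frac{|X-Y|+\lambda|Z|}{|t|^{1+2s}}\,dt. \tag{7}$$

For $|t|\le r$, both $X$ and $Y$ are close to $a'(0)d^st$. Indeed, using $d\le r$ and (3) with $\tau=\nu t/d$,
$$|X-a'(0)d^st|\le|a(t)-a(0)|\,|t|^s+d^s|a(t)-a(0)-a'(0)t|\le2\varepsilon r^{-1}|t|^{1+s},$$
$$|Y-a'(0)d^st|=|b|\,d^s\,|(1+\tau)_+^s-1-s\tau|\le C\varepsilon r^{-1}|t|^{1+s}.$$
For $|t|>r$ we have $|X|\le2\varepsilon(|t|/r)^\gamma|t|^s$ and $|Y|\le|b|\,|\nu t|^s\le C\varepsilon|\nu|^{s-1}|t|^s$. Since $\gamma<s<1$, it follows that
$$\int_{\mathbb R}\frac{|X-Y|}{|t|^{1+2s}}\,dt\le C|\nu|^{s-1}\varepsilon r^{-s}. \tag{8}$$

Finally, $|\delta(x+te)-d-\nu t|\le C_\Omega\min\{t^2,|t|\}$. Put $t_0=-d/\nu$. The second inequality in (3) gives
$$\frac{|Z|}{|t|^{1+2s}}\le C_\Omega|\nu|^{s-1}J(t),\qquad J(t)=\frac{\min\{t^2,|t|\}}{|t|^{1+2s}}\,|t-t_0|^{s-1}.$$
Where $|t-t_0|\ge|t|/2$, we have $J\le C\min\{|t|^{-s},|t|^{-1-s}\}$, which is integrable. On the remaining set, $\frac23|t_0|<|t|<2|t_0|$ and $|t-t_0|<|t_0|$. That set contributes at most $C\min\{|t_0|^{1-s},|t_0|^{-s}\}\le C$ to $\int J$. Hence $\int_{\mathbb R} J\le C$. Together with (7) and (8), this proves (6). ∎

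## 5. Proof of Theorem 1

The pair $(-u,-f)$ satisfies the same hypotheses as $(u,f)$. So each lower bound below has a corresponding upper bound.

### Step 1. $u$ is bounded

Take $w=-M$ with $M\ge1$. Then $Lw=0$. Let $x\in\Omega$. On the shell $\operatorname{diam}\Omega<|x-y|<2\operatorname{diam}\Omega$ we have $(u-w)(y)=M$. Hence $\Gamma_w(x)\ge c_\Omega MG(M)\ge c_\Omega M$. Lemma 2 applies once $M=C_\Omega$ is large enough, and so $|u|\le M$.

### Step 2. $v$ is bounded

Let $0<r\le\rho$, $K=Mr^{-s}$ and $w=-K\psi$. By Step 1, $\{w>u\}\subset\{0<d<r\}$. Take $x$ with $0<d(x)<r$, and let $x_0$ be a nearest boundary point.

By (4), $u-w\ge(2^s-1)Kr^s$ on $B^*$. Hence $\Gamma_w(x)\ge c\,g(K)r^{-s}$. Lemma 4(i), with $\varepsilon=0$ and $\lambda=K\ge1$, gives $Lw(x)+1\le C_\Omega\,g(K)$. Lemma 2 applies once $r=c_\Omega$ is small enough. Thus
$$|v|\le K\ \text{ in }\Omega,\qquad 1\le K\le C_\Omega .$$

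### Step 3. Oscillation at the boundary

We claim that for every sufficiently small $\beta>0$, with a threshold depending only on $N,s,p,q$,
$$\operatorname*{osc}_{\Omega\cap B_R(x_0)}v\le C_\Omega R^\beta\qquad(x_0\in\partial\Omega,\ R>0). \tag{9}$$

Fix $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{1/2}$. For $\beta\le\gamma/2$ and $r_0\le\rho$ to be chosen, put
$$r_k=8^{-k}r_0,\qquad \omega_k=2K\,8^{-k\beta},\qquad \theta=1-8^{-\beta},\qquad \varphi_k(x)=\theta\omega_k\,\varphi\Big(\frac{x-x_0}{r_k}\Big).$$
Starting from $a_0^\pm=\pm K$, we construct smooth functions with
$$a_k^-\le v\le a_k^+\quad\text{in all of }\Omega, \tag{10}$$
such that $(a_{k+1}^-,a_{k+1}^+)$ is either $(a_k^-+\varphi_k,\ a_k^+)$ or $(a_k^-,\ a_k^+-\varphi_k)$.

For $j<k$, the bump $\varphi_j$ equals $\omega_j-\omega_{j+1}$ on $B_{4r_k}(x_0)$. On that ball we therefore have
$$a_k^-=m,\qquad a_k^+=m+\omega_k$$
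for a constant $m$ with $|m|\le K$. So (10) for all $k$ implies (9).

Assume that (10) holds for $k$, and write $r=r_k$ and $\omega=\omega_k$. One of the inequalities $v\ge m+\omega/2$ and $v\le m+\omega/2$ holds on a set $S\subset B^*$ with $|S|\ge|B^*|/2$. Replacing $(u,f,a_k^-,a_k^+)$ by $(-u,-f,-a_k^+,-a_k^-)$ if necessary, we may assume it is the first. Set
$$a=a_k^-+\varphi_k,\qquad w=a\psi,\qquad \lambda=|m|+\omega,\qquad T=G(\lambda)\,\omega r^{-s}.$$
We must show that $w\le u$. By (10), $\{w>u\}\subset\Omega\cap B_r(x_0)$. Fix $x\in\Omega\cap B_r(x_0)$.

*Lower bound for $\Gamma_w$.* Require $\theta\le\frac14$. For $y\in S$ we have $a(y)=m$, while $|a(x)-m|\le\omega/4$. So (4) gives
$$(u-w)(y)\ge\tfrac12\omega r^s,\qquad |w(x)-w(y)|\ge(2^s-1)|m|r^s-\tfrac14\omega r^s .$$
The sum of these two quantities is at least $c\lambda r^s$. Integrating over $S$, we obtain
$$\Gamma_w(x)\ge cT. \tag{11}$$

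*Upper bound for $Lw$.* Since $\beta\le\gamma/2$,
$$|a|_r\le\sum_{j\le k}|\varphi_j|_r\le C\theta\sum_{j\le k}\omega_j\Big(\frac{r}{r_j}\Big)^\gamma=C\theta\omega\sum_{j\le k}8^{(k-j)(\beta-\gamma)}\le C_1\theta\omega, \tag{12}$$
where $C_1=C_1(N,s,q)$. Require $C_1\theta\le1$. Since $|a(x)|\le\lambda$, Lemma 4(i) gives
$$Lw(x)\le C\theta T+C_\Omega\lambda G(\lambda).$$
We have $\lambda\le3K$ and $\omega r^{-s}\ge2Kr_0^{-s}$, so $\lambda G(\lambda)\le2r_0^sT$. Also $\omega\ge8^{-k\beta}$ and $\beta(q-1)\le s$, so
$$T\ge g(\omega)r^{-s}\ge8^{-k\beta(q-1)}r^{-s}\ge r_0^{-s}.$$
Consequently
$$Lw(x)+1\le(C\theta+C_\Omega r_0^s)\,T. \tag{13}$$

The constants in (11) and (13) do not depend on $k$, $x_0$, $\beta$ or $r_0$. Choose $\beta$, and hence $\theta$, small in terms of $N,s,p,q$. Choose $r_0=c_\Omega$ small. Then $Lw+1<c_0\Gamma_w$ on $\{w>u\}$, and Lemma 2 gives $w\le u$. This completes the induction and proves (9).

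### Step 4. Oscillation in the interior

The same induction, with $\psi$ replaced by $1$, gives for small $\beta$
$$\operatorname*{osc}_{B_R(x_0)}u\le C_\Omega\big(R/d(x_0)\big)^\beta\qquad(x_0\in\Omega,\ R>0). \tag{14}$$

Here are the details. Replace $v$ and $K$ by $u$ and $M$, and require (10) in all of $\mathbb R^N$. Take $r_0\le\min\{\rho,d(x_0)\}$, and define $B^*$ using any unit vector in place of $n(x_0)$. Then $w=a=a_k^-+\varphi_k$ is a barrier equal to $-M$ outside $\Omega$, and $\{w>u\}\subset B_r(x_0)$.

Now put $T=g(\omega r^{-s})\,r^{-s}$. Since $\omega r^{-s}\ge1$, we have $T\ge r_0^{-s}$. On $S$ we have $u-w\ge\omega/2$, so $\Gamma_w\ge cT$ in $B_r(x_0)$. By (12) and Lemma 4(ii),
$$Lw+1\le(C\theta+r_0^s)\,T .$$
Lemma 2 closes the induction if $\beta$ is small in terms of $N,s,p,q$ and $r_0=\min\{c,\rho,d(x_0)\}$ with $c$ small. Since $r_0\ge c_\Omega d(x_0)$, this proves (14).

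### Step 5. Conclusion

Fix $\beta=\beta(N,s,p,q)\le\gamma/2$ such that (9) and (14) hold. By (14), $u$ has a representative that is continuous in $\Omega$, and we use it. Let $x,y\in\Omega$ with $0<h=|x-y|\le1$, and put $R=h^{\beta/3}\in[h,1]$.

If $d(x)\le R$, then $x,y\in B_{3R}(x_0)$ for some $x_0\in\partial\Omega$. By (9),
$$|v(x)-v(y)|\le C_\Omega h^{\beta^2/3}.$$

If $d(x)>R$, then $\psi(x)\ge c_\Omega R^s$. By (14) and Step 2,
$$|v(x)-v(y)|\le\frac{|u(x)-u(y)|+K|\psi(x)-\psi(y)|}{\psi(x)}\le C_\Omega\frac{(h/R)^\beta+h^s}{R^s}\le C_\Omega\frac{h^\beta}{R^2}=C_\Omega h^{\beta/3}.$$

Pairs with $h>1$ are covered by $|v|\le K$. Hence $v$ extends to $\overline\Omega$ with $\|v\|_{C^\alpha(\overline\Omega)}\le C_\Omega$, where $\alpha=\beta^2/3$. Multiplying by the Lipschitz function $\psi/d^s$ and undoing the normalization proves Theorem 1. ∎
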